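\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,mathtools,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[A short proof of the integrable bound for rough SPDEs]{A short proof of the integrable bound for rough stochastic partial differential equations}
\author{Claude}
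\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the a priori bound of Ghani Varzaneh and Riedel for semilinear rough partial differential equations, which yields moments of all orders for suitable Gaussian noises. The solution is measured in a family of equivalent norms indexed by a time scale. In each of these norms the classical sewing lemma suffices, and a geometric series over the scales restores the spatial regularity. Bounded and linear diffusion coefficients are treated at once. For bounded coefficients we also obtain a bound that is polynomial in the H\"older norm of the noise, so that no condition on the Cameron--Martin space is needed in this case.
\end{abstract}

\maketitle

\section{Introduction}

The theory of Gerasimovi\v{c}s and Hairer \cite{GH19}, developed further in \cite{GHT21}, solves a semilinear parabolic stochastic equation separately for each realization of the noise, regarded as a rough path. Hesse and Neam\c{t}u \cite{HN22} showed that these \emph{rough partial differential equations} (RPDEs) have global solutions. Their estimate is exponential in a power of the H\"older norm of the noise, and this power is too large to give moments in the Gaussian case. For rough differential equations, Cass, Litterer and Lyons \cite{CLL13} resolved the same difficulty by counting the intervals of a greedy partition, see also \cite{FR13}. Ghani Varzaneh and Riedel \cite[Theorem 2.13]{GVR23} obtained the corresponding bound for RPDEs, and their results on the linearized equation, Lyapunov exponents and invariant manifolds rest on it. The purpose of this paper is to give a simpler proof of that theorem. \smallskip

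The main difficulty is deterministic. The error in the local expansion of the rough convolution is small only in a weak spatial norm, and the semigroup brings it back to the state space at the price of a singular factor. In \cite{GVR23}, the sewing argument is therefore carried out anew: the integral is expanded along dyadic partitions, and each resulting double series, which mixes the singular factor with a control function, is estimated separately. The same route is taken for non-autonomous equations in \cite{BGS25}. As pointed out in \cite{BGS25, BGV25}, this technique needs a bounded diffusion coefficient. Blessing and Ghani Varzaneh \cite{BGV25} treat linear coefficients, and also rougher noise, by constructing new spaces of controlled paths with their own sewing lemma and solution theory. \smallskip

Our proof keeps the sewing apart from the smoothing. For a time scale $r$, we use a norm $[\,\cdot\,]_r$ which, roughly speaking, measures a vector after the semigroup has acted on it for time $r$. The semigroup is bounded in this norm. On intervals of length at most $r$, the remainder of the solution can thus be estimated as for an ordinary rough differential equation, by the classical sewing lemma, cf.\ Lemma \ref{lem:main}. To bound the solution at time $t$, we apply this estimate with $r=r_j$ on the intervals $[t-2r_j,t-r_j]$, where $r_{j+1}=r_j/2$, and sum a geometric series, cf.\ Proposition \ref{prop:local}. No singular sums and no new solution spaces occur, and one computation covers bounded and linear coefficients. \smallskip

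The result is Theorem \ref{thm:main}. It contains \cite[Theorem 2.13]{GVR23}, under a weaker condition on the exponents, with one necessary correction. For linear coefficients, the pathwise estimates of the controlled path norm printed there lack a polynomial factor and are false without it, cf.\ Remark \ref{rem:linear}. The bound on the supremum norm and the integrability hold as stated. For bounded coefficients, a few more lines give a polynomial bound, cf.\ Theorem \ref{thm:poly}. In that case integrability requires neither greedy points nor Gaussian analysis. \smallskip

Several ingredients are borrowed. The control $W$ and its greedy points are those of \cite{GVR23}, and the probabilistic step is the argument of \cite{CLL13, FR13}. The norms $[\,\cdot\,]_r$ are Peetre's $K$-functionals \cite{BL76}. Bounding a remainder by a small multiple of itself goes back to Davie \cite{Dav08}. Combining this with a splitting by smoothing operators is familiar from the theory of unbounded rough drivers \cite{BG17, DGHT19}. The form of Taylor's formula that avoids quadratic terms is taken from \cite{HN22}.

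\subsection*{Notation and conventions}

We write $\delta Y_{s,t}=Y_t-Y_s$ for increments and $|I|$ for the length of an interval. Norms of tuples are maxima over the components. Unless stated otherwise, the constant hidden in $\lesssim$ depends only on the exponents, the dimension $n$, the spaces and the coefficients of the equation. It does not depend on the rough path, the solution, or any time or scale parameter.

A \emph{control} is a function $c(s,t)\ge0$, $s\le t$, with $c(s,u)+c(u,t)\le c(s,t)$. Continuity is not required. Sums of controls are controls, and by H\"older's inequality so is $c_1^ac_2^b$ if $a,b\ge0$ and $a+b\ge1$. For a $\gamma$-H\"older rough path $\bX=(X,\XX)$, see \cite{FH20}, we put
\[
\rho(I)\coloneqq 1+\|X\|_{\gamma,I}+\|\XX\|_{2\gamma,I}^{1/2}.
\]

\subsection*{Review of rough partial differential equations}

Let $(\B_\beta,|\cdot|_\beta)_{\beta\in\R}$ be a monotone family of interpolation spaces \cite[Definition 2.1]{GHT21}. In particular, $\B_{\beta'}$ embeds continuously into $\B_\beta$ for $\beta\le\beta'$. We study
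\begin{equation}\label{eq:rpde}
\dd Z_t=AZ_t\,\dd t+F(Z_t)\,\dd t+G(Z_t)\,\dd\bX_t,\qquad Z_0=\xi\in\B_\alpha .
\end{equation}

\begin{assumption}\label{ass:det}
Let $\frac13<\gamma\le\frac12$, $0\le\eta<\gamma$, $0\le\sigma<1$, and let $\bX$ be a $\gamma$-H\"older rough path over $\R^n$.
\begin{itemize}
\item $F\colon\B_\alpha\to\B_{\alpha-\sigma}$ is locally Lipschitz and $|F(x)|_{\alpha-\sigma}\lesssim1+|x|_\alpha$.
\item For $\theta\in\{0,\gamma,2\gamma\}$, the map $G\colon\B_{\alpha-\theta}\to\B^n_{\alpha-\theta-\eta}$ has three bounded Fr\'echet derivatives. Moreover, $G$ is either bounded or linear.
\item $A$ generates a semigroup $(S_t)$ such that
\begin{equation}\label{eq:sg}
|S_tx|_{\beta+\theta}\lesssim t^{-\theta}|x|_\beta,\qquad |(\id-S_t)x|_\beta\lesssim t^\theta|x|_{\beta+\theta}
\end{equation}
for $0<t\le1$, $\theta\in[0,1)\cup\{2\gamma\}$ and $\min\{\alpha-2\gamma-\eta,\alpha-\sigma\}\le\beta\le\alpha-\theta$.
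\end{itemize}
\end{assumption}

Since $S_t=S_{t/2}S_{t/2}$, the first estimate in \eqref{eq:sg} also holds for $\theta=2\gamma+\eta$.

\begin{definition}
For a continuous path $Z\colon I\to\B_\alpha$, set $Y\coloneqq G(Z)$, $Y'\coloneqq DG(Z)Y$ and
\[
Z^\#_{u,v}\coloneqq\delta Z_{u,v}-Y_u\,\delta X_{u,v},\qquad
\Xi_{u,v}\coloneqq Y_u\,\delta X_{u,v}+Y'_u\,\XX_{u,v},
\]
where $Y\delta X=\sum_iG_i(Z)\delta X^i$ and $Y'\XX=\sum_{i,j}DG_j(Z)G_i(Z)\XX^{i,j}$. The norm of $(Z,G(Z))$ in the space $\mathcal D^\gamma_{\bX,\alpha}(I)$ of controlled paths is
\[
\|Z\|_I\coloneqq\sup_{u}|Z_u|_\alpha
+\max\Big\{\sup_u|Y_u|_{\alpha-\gamma},\ \sup_{u<v}\frac{|\delta Y_{u,v}|_{\alpha-2\gamma}}{(v-u)^\gamma}\Big\}
+\max_{i=1,2}\,\sup_{u<v}\frac{|Z^\#_{u,v}|_{\alpha-i\gamma}}{(v-u)^{i\gamma}},
\]
with $u,v\in I$. We call $Z$ a \emph{solution} on $I$ if $\|Z\|_I<\infty$ and, for all $s<t$ in $I$,
\begin{equation}\label{eq:mild}
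Z_t=S_{t-s}Z_s+\cJ_{s,t}+\cI_{s,t},\qquad
\cJ_{s,t}\coloneqq\int_s^tS_{t-u}F(Z_u)\,\dd u,\qquad
\cI_{s,t}\coloneqq\lim_{|\pi|\to0}\sum_{[u,v]\in\pi}S_{t-u}\Xi_{u,v}.
\end{equation}
Here $\pi$ runs over the partitions of $[s,t]$. The limit exists in $\B_{\alpha-2\gamma-\eta}$ whenever $\|Z\|_I<\infty$, see \cite[Theorem 4.5]{GHT21} or \cite[Lemmas 3.1 and 3.6]{HN22}.
\end{definition}

For $u=t_0<\dots<t_l=v$ we have $Z^\#_{u,v}=\sum_i\big(Z^\#_{t_i,t_{i+1}}+\delta Y_{t_i,t_{i+1}}\delta X_{t_{i+1},v}\big)$. Hence, if $I$ is divided into intervals $I_1,\dots,I_k$,
\begin{equation}\label{eq:glue}
\|Z\|_I\lesssim(1+\|X\|_{\gamma,I})\sum_{j=1}^k\|Z\|_{I_j}.
\end{equation}

We shall use three standard results.
\begin{itemize}
\item \emph{Local solutions} (\cite[Theorem 5.1]{GHT21}, \cite[Theorem 3.2]{HN22}). Equation \eqref{eq:rpde} has a unique local solution. For a given rough path on $[0,T]$, its existence time is bounded below in terms of a bound on $|\xi|_\alpha$.
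\item \emph{The sewing estimate} (\cite{You36}, see also \cite[Chapter 6]{FV10}). Let $c$ be a control and $\kappa>1$. Let $\Gamma$ take values in a normed space and satisfy $|\Gamma_{u,v}+\Gamma_{v,w}-\Gamma_{u,w}|\le c(u,w)^\kappa$ for $s\le u<v<w\le t$. Then $|\sum_{[u,v]\in\pi}\Gamma_{u,v}-\Gamma_{s,t}|\le C_\kappa\,c(s,t)^\kappa$ for every partition $\pi$ of $[s,t]$, where $C_\kappa$ depends only on $\kappa$.
\item \emph{Borell's inequality} (\cite[Theorem D.4]{FV10}). Let $(\mathcal W,\cH,\mu)$ be an abstract Wiener space, $\mu(B)\ge\frac12$ and $\lambda\ge0$. Then the complement of $\{\omega+f:\omega\in B,\ |f|_\cH\le\lambda\}$ has measure at most $e^{-\lambda^2/2}$.
\end{itemize}

\section{The integrable a priori bound}

From now on Assumption \ref{ass:det} is in force and $\eta_1\in(\eta,\gamma)$ is fixed. Following \cite{GVR23}, consider the control
\begin{equation}\label{eq:W}
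W(s,t)=W_\bX(s,t)\coloneqq\sup_\pi\sum_{[u,v]\in\pi}(v-u)^{-\frac{\eta_1}{\gamma-\eta_1}}\Big(|\delta X_{u,v}|^{\frac1{\gamma-\eta_1}}+|\XX_{u,v}|^{\frac1{2(\gamma-\eta_1)}}\Big),
\end{equation}
and put $m(s,t)\coloneqq(t-s)^{\eta_1}W(s,t)^{\gamma-\eta_1}$. Then $m^{1/\gamma}$ is a control, and for $[s,t]\subset I$,
\begin{equation}\label{eq:m}
\max\{|\delta X_{s,t}|,|\XX_{s,t}|^{1/2}\}\le m(s,t)\le\rho(I)(t-s)^\gamma,\qquad W(s,t)\le\rho(I)^{\frac1{\gamma-\eta_1}}(t-s).
\end{equation}

\begin{definition}
For $\chi>0$, the \emph{greedy points} of $[s,t]$ are $\tau_0=s$ and
\[
\tau_{j+1}\coloneqq\sup\{\tau\in[\tau_j,t]:W(\tau_j,\tau)^{\gamma-\eta_1}\le\chi\}.
\]
We denote by $N([s,t],\chi)$ the first index $j$ with $\tau_j=t$. An interval $[a,b]$ is \emph{admissible} if $W(a,b)\le1$ and $b-a\le\ell$.
\end{definition}

Here $\ell\in(0,1]$ is a small constant, independent of $\bX$ and $\xi$, which is chosen in the proofs below. By \eqref{eq:m}, $N$ is finite. Each sum in \eqref{eq:W} is continuous in the last point of the partition, so the supremum defining $\tau_{j+1}$ is attained. Thus the greedy intervals are admissible if $\chi\le1$ and $t-s\le\ell$. \smallskip

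For $0<r\le1$, we introduce the norms
\begin{align*}
[x]_r&\coloneqq\inf\{|x_0|_\alpha+r^{-2\gamma}|x_1|_{\alpha-2\gamma}:x=x_0+x_1\},\\
[x]^-_r&\coloneqq\inf\{|x_0|_{\alpha-\eta}+r^{-2\gamma}|x_1|_{\alpha-2\gamma-\eta}:x=x_0+x_1\}.
\end{align*}
For fixed $r$ they are equivalent to $|\cdot|_{\alpha-2\gamma}$ and $|\cdot|_{\alpha-2\gamma-\eta}$, respectively. The first lemma restates our assumptions in these norms.

\begin{lemma}\label{lem:norms}
Let $r,h\in(0,1]$, $0\le\tau\le h$ and $\zeta,\zeta'\in\B_\alpha$. Then
\begin{itemize}
\item[(a)] $[x]_r\lesssim r^{-\theta}|x|_{\alpha-\theta}$ for $0\le\theta\le2\gamma$;
\item[(b)] $[S_\tau x]_r\lesssim[x]_r$ and $[(\id-S_\tau)x]_r\lesssim(h/r)^{2\gamma}[x]_h$, and likewise for $[\,\cdot\,]^-$;
\item[(c)] $[S_hx]_r\lesssim h^{-\eta}[x]_r^-$ and $|S_rx|_\alpha\lesssim r^{-\eta}[x]_r^-$;
\item[(d)] $[DG(\zeta)x]^-_r\lesssim[x]_r$ and $[DG(\zeta)x]_r\lesssim r^{-2\eta}|x|_{\alpha-\eta}$;
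\item[(e)] $[(DG(\zeta')-DG(\zeta))G(\zeta)]^-_r\lesssim r^{-\eta}[\zeta'-\zeta]_r$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), take $x_0=S_rx$ and use \eqref{eq:sg}. Items (b), (c) and the first half of (d) follow by applying the operator to $x_0$ and $x_1$ separately. For instance, $|(\id-S_\tau)x|_{\alpha-2\gamma}\lesssim h^{2\gamma}|x_0|_\alpha+|x_1|_{\alpha-2\gamma}$. The second half of (d) follows from (a) and
\[
|DG(\zeta)S_rx|_{\alpha-\eta}\lesssim r^{-\eta}|x|_{\alpha-\eta},\qquad
|DG(\zeta)(\id-S_r)x|_{\alpha-\gamma-\eta}\lesssim r^{\gamma-\eta}|x|_{\alpha-\eta}.
\]
If $G$ is linear, the left side of (e) vanishes. If $G$ is bounded, then $[G(\zeta)]_r\lesssim r^{-\eta}$ by (a), and it suffices to show $[D^2G(\cdot)(x,y)]_r^-\lesssim[x]_r[y]_r$ uniformly on $\B_\alpha$. For this, decompose $x$ and $y$, and estimate $D^2G(\cdot)(x_0,y_0)$ in $\B_{\alpha-\eta}$ and the other three terms in $\B_{\alpha-2\gamma-\eta}$.
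\end{proof}

For a solution $Z$ on an interval $I$ with $|I|\le1$, we write
\[
z\coloneqq1+\sup_{u\in I}|Z_u|_\alpha,\qquad g\coloneqq\sup_{u\in I}|G(Z_u)|_{\alpha-\eta}.
\]
Thus $g\lesssim z$ in both cases, and $g\lesssim1$ if $G$ is bounded. By \eqref{eq:sg}, the drift satisfies
\begin{equation}\label{eq:drift}
|\cJ_{s,t}|_\alpha\lesssim z(t-s)^{1-\sigma},\qquad
|\cJ_{s,t}|_{\alpha-2\gamma}\lesssim z(t-s)^{\min\{1,1-\sigma+2\gamma\}}\le z(t-s)^{2\gamma}.
\end{equation}
The next lemma is the core of the proof.

\begin{lemma}\label{lem:main}
Let $\ell$ be small enough and let $Z$ be a solution on an admissible interval $I$. Then, for $[s,t]\subset I$ and $t-s\le r\le1$,
\begin{align}
[Z^\#_{s,t}]_r&\lesssim\phi_r(s,t)\coloneqq z\Big(\frac{t-s}r\Big)^{2\gamma}+g\,r^{-2\eta}m(s,t)^2,\label{eq:rem}\\
[\cI_{s,t}]^-_r&\lesssim m(s,t)\Big(g+z\Big(\frac{t-s}r\Big)^{2\gamma}\Big).\label{eq:int}
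\end{align}
\end{lemma}

\begin{proof}
The letters (a)--(e) refer to Lemma \ref{lem:norms}. If $[u,v]\subset I$ and $v-u\le h\le1$, admissibility gives $m(u,v)\le h^{\eta_1}\le h^\eta$. Together with (a) and (d), this shows
\begin{equation}\label{eq:basic}
[Y_u]_h\lesssim gh^{-\eta},\qquad [Y'_u]_h\lesssim gh^{-2\eta},\qquad [\Xi_{u,v}]_h\lesssim g,\qquad [\Xi_{u,v}]_h^-\lesssim g\,m(u,v).
\end{equation}
Fix $r$. Let $K\ge1$ be the least constant such that $[Z^\#_{u,v}]_r\le K\phi_r(u,v)$ for all $[u,v]\subset I$ with $v-u\le r$. It is finite because $\|Z\|_I<\infty$. We have to show $K\lesssim1$. \smallskip

\emph{Step 1: the integrand.} Let $u<v<w$ be points of $I$ with $h\coloneqq w-u\le r$, and abbreviate $m=m(u,w)$, $\phi=\phi_r(u,w)$. Since $m\le h^\eta\le r^\eta$,
\begin{equation}\label{eq:dZ}
r^{-\eta}m\,[\delta Z_{u,v}]_r\lesssim r^{-\eta}m\,(gr^{-\eta}m+K\phi)\lesssim K\phi.
\end{equation}
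With $\zeta_\lambda=Z_u+\lambda\,\delta Z_{u,v}$, the remainder $Y^\#_{u,v}\coloneqq\delta Y_{u,v}-Y'_u\delta X_{u,v}$ equals
\[
\int_0^1\Big(DG(\zeta_\lambda)Z^\#_{u,v}+\big(DG(\zeta_\lambda)-DG(Z_u)\big)Y_u\,\delta X_{u,v}\Big)\dd\lambda .
\]
So (d), (e) and \eqref{eq:dZ} give
\begin{equation}\label{eq:Ysharp}
[Y^\#_{u,v}]_r^-\lesssim K\phi.
\end{equation}
Also $[Y^\#_{u,v}]_h\lesssim gh^{-\eta}$ by \eqref{eq:basic}. Splitting $\id=S_h+(\id-S_h)$ and using (c) and (b), we get
\[
[Y^\#_{u,v}]_r\lesssim h^{-\eta}K\phi+(h/r)^{2\gamma}gh^{-\eta}\lesssim h^{-\eta}K\phi .
\]
Finally, $\delta Y'_{u,v}=(DG(Z_v)-DG(Z_u))Y_u+DG(Z_v)(Y'_u\delta X_{u,v}+Y^\#_{u,v})$. Hence (e), (d), \eqref{eq:basic} and \eqref{eq:dZ} yield
\begin{equation}\label{eq:Yprime}
m\,[\delta Y'_{u,v}]_r^-\lesssim r^{-\eta}m\,[\delta Z_{u,v}]_r+gr^{-2\eta}m^2+mh^{-\eta}K\phi\lesssim K\phi.
\end{equation}

\emph{Step 2: sewing.} Let $[s,t]\subset I$ with $t-s\le r$, and put $\Gamma_{u,v}\coloneqq S_{t-u}\Xi_{u,v}$. For $s\le u<v<w\le t$, Chen's relation gives
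\[
\Gamma_{u,v}+\Gamma_{v,w}-\Gamma_{u,w}=S_{t-u}\big(Y^\#_{u,v}\,\delta X_{v,w}+\delta Y'_{u,v}\,\XX_{v,w}\big)+S_{t-v}(\id-S_{v-u})\Xi_{v,w}.
\]
We measure this in $[\,\cdot\,]_r^-$, keeping the notation of Step 1. The first term is $\lesssim Km\phi$ by (b), \eqref{eq:Ysharp} and \eqref{eq:Yprime}. The second is $\lesssim(h/r)^{2\gamma}gm\lesssim m\phi$ by (b) and \eqref{eq:basic}. Each of the two summands of $m\phi_r$ is a control raised to the power $3\gamma>1$, so $m\phi_r$ is comparable to a single such power. The sewing estimate therefore shows that $R_{s,t}\coloneqq\cI_{s,t}-S_{t-s}\Xi_{s,t}$ satisfies
\begin{equation}\label{eq:R}
[R_{s,t}]_r^-\lesssim K\,m(s,t)\,\phi_r(s,t).
\end{equation}

\emph{Step 3: absorption.} Now let $h=t-s$ and drop the arguments $s,t$. By \eqref{eq:mild},
\[
Z^\#-R=(S_h-\id)(Z_s+\Xi)+\cJ+Y'_s\XX ,
\]
so $[Z^\#-R]_r\lesssim\phi_r$ by (b), \eqref{eq:drift} and \eqref{eq:basic}. Moreover, $[Z^\#]_h\lesssim z+gh^{-\eta}m\lesssim z$. We write
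\[
Z^\#=(\id-S_h)Z^\#+S_h(Z^\#-R)+S_hR
\]
and obtain from (b), (c) and \eqref{eq:R} that
\[
[Z^\#]_r\lesssim\phi_r+Kh^{-\eta}m\,\phi_r\le(1+K\ell^{\eta_1-\eta})\,\phi_r .
\]
Thus $K\lesssim1+K\ell^{\eta_1-\eta}$, with a constant independent of $r$ and $\ell$. For small $\ell$ this gives $K\lesssim1$, which is \eqref{eq:rem}. Estimate \eqref{eq:int} follows from $\cI=S_h\Xi+R$, \eqref{eq:basic}, \eqref{eq:R} and $m\le r^\eta$.
\end{proof}

Summing over the scales brings us back to $\B_\alpha$.

\begin{proposition}\label{prop:local}
Let $\ell$ be small enough and let $Z$ be a solution on an admissible interval $I=[a,b]$. Then
\[
z\lesssim1+|Z_a|_\alpha\qquad\text{and}\qquad\|Z\|_I\lesssim z+g\,\rho(I)^2.
\]
\end{proposition}

\begin{proof}
For $t\in(a,b]$, set $r_j=2^{-j}(t-a)$ and $t_j=t-r_j$, so that $t_0=a$ and $t_j-t_{j-1}=r_j$. By \eqref{eq:mild},
\[
S_{r_j}Z_{t_j}-S_{r_{j-1}}Z_{t_{j-1}}=S_{r_j}\big(\cJ_{t_{j-1},t_j}+\cI_{t_{j-1},t_j}\big),
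\]
and $S_{r_j}Z_{t_j}\to Z_t$ in $\B_{\alpha-\gamma}$. We sum over $j\ge1$ and use \eqref{eq:drift} and Lemma \ref{lem:norms}(c) to get
\begin{equation}\label{eq:tele}
|Z_t|_\alpha\lesssim|Z_a|_\alpha+z\,\ell^{1-\sigma}+\sum_{j\ge1}r_j^{-\eta}\,[\cI_{t_{j-1},t_j}]^-_{r_j}.
\end{equation}
So far only $|I|\le\ell$ was used. By \eqref{eq:int}, the $j$-th term of the series is $\lesssim z\,r_j^{\eta_1-\eta}$. Hence $z\lesssim1+|Z_a|_\alpha+z(\ell^{1-\sigma}+\ell^{\eta_1-\eta})$, and the first claim follows for small $\ell$.

For the second, let $L=z+g\rho(I)^2$, $[u,v]\subset I$ and $h=v-u$. Estimate \eqref{eq:rem} with $r=1$ and \eqref{eq:m} give $|Z^\#_{u,v}|_{\alpha-2\gamma}\lesssim Lh^{2\gamma}$. From
\[
Z^\#_{u,v}=S_hZ^\#_{u,v}+(\id-S_h)(\delta Z_{u,v}-Y_u\delta X_{u,v})
\]
and \eqref{eq:sg} we then get $|Z^\#_{u,v}|_{\alpha-\gamma}\lesssim Lh^\gamma$. Finally, $|Y_u|_{\alpha-\gamma}\lesssim g$ and $|\delta Y_{u,v}|_{\alpha-2\gamma}\lesssim|\delta Y_{u,v}|_{\alpha-\gamma-\eta}\lesssim|\delta Z_{u,v}|_{\alpha-\gamma}\lesssim Lh^\gamma$.
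\end{proof}

This completes the deterministic estimates, and we turn to Gaussian noise. For a path $f$, let
\[
T_f\bX\coloneqq\Big(X+f,\ \XX+\int\delta X\otimes\dd f+\int\delta f\otimes\dd X+\int\delta f\otimes\dd f\Big)
\]
be the translated rough path, defined by Young integration.

\begin{assumption}\label{ass:gauss}
The rough path $\bX$ is the lift of a Gaussian process on $[0,T]$, defined on an abstract Wiener space $(\mathcal W,\cH,\mu)$. There is $\gamma'$ with $\gamma+\gamma'>1$ and $\gamma'-\eta_1>\frac12$ such that, for $q\coloneqq1/(\gamma'-\eta_1)<2$, the controls
\[
V_f(s,t)\coloneqq\sup_\pi\sum_{[u,v]\in\pi}\big((v-u)^{-\eta_1}|\delta f_{u,v}|\big)^q,\qquad f\in\cH,
\]
satisfy $V_f(0,T)\le C|f|_\cH^q$ for some constant $C$. Moreover, $\bX(\omega+f)=T_f\bX(\omega)$ for all $f\in\cH$ and all $\omega$ in a set $E$ of full measure.
\end{assumption}

The last property is also part of \cite[Assumption 2.8]{GVR23}, and it holds for the usual Gaussian lifts \cite[Lemma 15.58]{FV10}. We will use the standard fact that $\rho([0,T])$ has moments of all orders.\footnote{See \cite[Theorem 15.33]{FV10} for the usual lifts. It also follows from Assumption \ref{ass:gauss} alone. For $\omega\in E$, the H\"older quotients of $\bX(\omega+f)$ form a pointwise bounded family of continuous polynomials of degree at most two in $f\in\cH$. By Baire's theorem this family is bounded on some ball. Hence $c(\omega)\coloneqq\sup_f\rho(\omega+f)/(1+|f|^2_\cH)$ is finite. Now apply Borell's inequality to a set of measure at least $\frac12$ on which $c$ is bounded.} The following tail estimate is that of \cite[Proposition 2.12]{GVR23}.

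\begin{proposition}\label{prop:tail}
Under Assumption \ref{ass:gauss}, for every $\chi>0$ there is a constant $C$ such that
\[
\mu\big\{N([0,T],\chi)>C(1+\lambda^q)\big\}\le e^{-\lambda^2/2}\qquad\text{for all }\lambda\ge0.
\]
\end{proposition}

\begin{proof}
Choose $B\subset E$ with $\mu(B)\ge\frac12$ on which $\rho([0,T])$ is bounded. In this proof, constants may depend on that bound, on $\chi$, on $T$ and on the process. Let $\omega\in B$ and $f\in\cH$, and put $m_f(u,v)\coloneqq(v-u)^{\eta_1}V_f(u,v)^{\gamma'-\eta_1}$. Then $|\delta f_{u,v}|\le m_f(u,v)$, and $m_f^{1/\gamma'}$ is a control. As $2\gamma'\ge\gamma+\gamma'>1$, the sewing estimate bounds the three Young integrals over $[u,v]$ in $T_f\bX(\omega)$ by a multiple of $(v-u)^\gamma m_f(u,v)+m_f(u,v)^2$. Therefore
\[
|\delta X_{u,v}(\omega+f)|+|\XX_{u,v}(\omega+f)|^{1/2}\lesssim(v-u)^\gamma+m_f(u,v).
\]
Inserting this into \eqref{eq:W} gives
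\[
W_{\bX(\omega+f)}(u,v)\lesssim(v-u)+V_f(u,v)^{\frac{\gamma'-\eta_1}{\gamma-\eta_1}},
\]
because the right side is a control. Let $\tau_0,\dots,\tau_N$ be the greedy points for $\bX(\omega+f)$. On each of the $\lfloor N/2\rfloor$ intervals $[u,v]=[\tau_{2j},\tau_{2j+2}]$ we have $W_{\bX(\omega+f)}(u,v)^{\gamma-\eta_1}>\chi$, hence $1\lesssim(v-u)+V_f(u,v)$. Summation yields $N\lesssim1+V_f(0,T)\lesssim1+|f|_\cH^q$, and Borell's inequality gives the claim.
\end{proof}

We now collect these estimates in the main theorem.

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass:det} hold and let $\eta<\eta_1<\gamma$. Then \eqref{eq:rpde} has a unique global solution $Z$. Moreover, there are constants $\ell\in(0,1]$ and $M>1$, independent of $\bX$ and $\xi$, with the following properties. Let $0<t-s\le\ell$ and $0<\chi\le1$, let $\tau_0,\dots,\tau_N$ be the greedy points of $[s,t]$, and set
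\[
Q\coloneqq\begin{cases}|Z_s|_\alpha+\rho([s,t])^2&\text{if $G$ is bounded},\\[2pt](1+|Z_s|_\alpha)\,\rho([s,t])^2&\text{if $G$ is linear}.\end{cases}
\]
\begin{itemize}
\item[(i)] We have
\[
\sup_{u\in[s,t]}|Z_u|_\alpha\le M^N(1+|Z_s|_\alpha)\qquad\text{and}\qquad\max_{0\le j<N}\|Z\|_{[\tau_j,\tau_{j+1}]}\le M^NQ.
\]
\item[(ii)] We have $\|Z\|_{[s,t]}\le N(1+\|X\|_{\gamma,[s,t]})M^NQ$.
\item[(iii)] Suppose that Assumption \ref{ass:gauss} holds and that $\xi$ is deterministic or, more generally, that $|\xi|_\alpha$ has moments of all orders. Then
\[
\|Z\|_{[0,T]}\in\bigcap_{p\ge1}\mathcal L^p(\mathcal W).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $Z$ be a solution on an interval $[s,t]$ of any length, divided into $k$ admissible intervals $I_j$. Iterating the first estimate of Proposition \ref{prop:local} gives
\[
1+\sup_{u\in[s,t]}|Z_u|_\alpha\le C^k(1+|Z_s|_\alpha).
\]
The second estimate, with $g\lesssim1$ or $g\lesssim z$, then gives $\|Z\|_{I_j}\lesssim C^kQ$. In view of \eqref{eq:glue}, the bounds in (i) and (ii) hold for this partition, with $k$ in place of $N$ and a suitable $M$.

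By \eqref{eq:m}, every compact interval has a finite admissible partition that depends only on $\bX$. So the local solution stays bounded on bounded time intervals, and it extends to a unique global one. Taking the greedy partition proves (i) and (ii).

For (iii), let $N=N([0,T],1)$ and add the multiples of $\ell$ to the greedy points of $[0,T]$. This gives $k\le N+T/\ell$ admissible intervals, so that
\[
\|Z\|_{[0,T]}\le kM^k(1+|\xi|_\alpha)\,\rho([0,T])^3.
\]
Since $q<2$, Proposition \ref{prop:tail} shows that $e^{cN}$ is integrable for every $c>0$. H\"older's inequality finishes the proof.
\end{proof}

\begin{remark}
Let us compare this with the wording of \cite[Theorem 2.13]{GVR23}. There, $M_\epsilon>1$ is a constant, and it is required that
\[
M_\epsilon\chi^{\gamma-\eta_1}\le\tfrac14\qquad\text{and}\qquad M_\epsilon(t-s)^{1-\max\{\sigma,2\gamma\}}\le\tfrac14 .
\]
For large $M_\epsilon$, these conditions imply $\chi\le1$ and $t-s\le\ell$. They also force $\gamma<\frac12$, so including $\theta=2\gamma$ in \eqref{eq:sg} is no additional hypothesis. The bound that takes the place of $M^NQ$ there is at least $(2M_\epsilon)^N(|Z_s|_\alpha+P)$, where $P=1+x+y+x(x^2+y)$, $x=\|X\|_{\gamma,[s,t]}$ and $y=\|\XX\|_{2\gamma,[s,t]}$. Since $\rho([s,t])^2\le3P$, we recover all the stated estimates for bounded $G$, and the supremum bound for linear $G$. Finally, part (iii) is stated there under \cite[Assumption 2.8]{GVR23} and the condition $\gamma+\gamma'-2\eta_1>1$. These imply Assumption \ref{ass:gauss}.
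\end{remark}

\begin{remark}\label{rem:linear}
For linear $G$, the factor $\rho^2$ in front of $|Z_s|_\alpha$, which is absent in \cite{GVR23}, cannot be dropped. Take $\B_\beta=\R$, $n=1$, $A=F=0$ and $G(x)=x$. For $0<\varepsilon<t$, let $X_u=\frac\chi2\varepsilon^{\eta_1}\min\{u/\varepsilon,1\}$ and $\XX=\frac12(\delta X)^2$. An interval that meets $[0,\varepsilon]$ in length $d$ contributes at most $2(\chi/2)^{1/(\gamma-\eta_1)}d/\varepsilon$ to \eqref{eq:W}. Hence $N([0,t],\chi)=1$, whereas $\|X\|_\gamma=\frac\chi2\varepsilon^{\eta_1-\gamma}$. The solution is $Z=\xi e^X$, and
\[
\|Z\|_{[0,t]}\ge\varepsilon^{-2\gamma}|Z^\#_{0,\varepsilon}|\ge\tfrac12|\xi|\,\|X\|_\gamma^2 .
\]
Letting first $|\xi|\to\infty$ and then $\varepsilon\to0$ rules out any bound of the form $C(1+\|X\|_\gamma)(|\xi|+P)$.
\end{remark}

\section{Applications}

If $G$ is bounded, the only term in \eqref{eq:int} that grows with the solution is of order $3\gamma>1$ in time. It can therefore be made small by subdivision, and no exponential factor arises. This gives an analogue of the familiar polynomial bound for rough differential equations with bounded vector fields \cite[Chapter 10]{FV10}.

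\begin{theorem}\label{thm:poly}
Let Assumption \ref{ass:det} hold with bounded $G$, and let $\eta<\eta_1<\gamma$ and $T>0$. Put $\rho=\rho([0,T])$ and $\nu=\max\{\frac1{\gamma-\eta_1},\frac1{3\gamma-1}\}$. Then, with $C_T$ independent of $\bX$ and $\xi$,
\[
\sup_{u\in[0,T]}|Z_u|_\alpha\le C_T(|\xi|_\alpha+\rho^\nu),\qquad\|Z\|_{[0,T]}\le C_T\,\rho^{\nu+1}(|\xi|_\alpha+\rho^\nu).
\]
In particular, for any random rough path, $\|Z\|_{[0,T]}$ has moments of all orders if $\rho$ and $|\xi|_\alpha$ do.
\end{theorem}

\begin{proof}
Let $k=\lceil\rho^\nu\rceil$. By \eqref{eq:m}, all subintervals of $[0,T]$ of length at most $\ell/k$ are admissible. Let $I=[a,b]\subset[0,T]$ with $|I|\le\ell$, and let $[u,v]\subset I$ have length $r$. Divide $[u,v]$ into $k$ equal parts $[u_{i-1},u_i]$. Then $\cI_{u,v}=\sum_iS_{v-u_i}\cI_{u_{i-1},u_i}$, so \eqref{eq:int} and \eqref{eq:m} give
\[
[\cI_{u,v}]_r^-\lesssim k\rho\,(r/k)^\gamma(1+zk^{-2\gamma})\le r^\gamma(k+z).
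\]
Here we used $\rho\le k^\gamma$ and $\rho\le k^{3\gamma-1}$. Now \eqref{eq:tele} yields $z\lesssim|Z_a|_\alpha+k+z(\ell^{1-\sigma}+\ell^{\gamma-\eta})$. Hence $z\lesssim|Z_a|_\alpha+k$ for small $\ell$, and $\lceil T/\ell\rceil$ iterations prove the first bound. For the second, divide $[0,T]$ into $k\lceil T/\ell\rceil$ equal intervals, apply Proposition \ref{prop:local} and \eqref{eq:glue}, and note that $\nu\ge2$.
\end{proof}

\begin{example}
On the torus $\mathbb T^d$, let $\B_\beta=H^{2\beta}(\mathbb T^d)$ and consider
\[
\dd u_t=(\Delta u_t+F(u_t))\,\dd t+\sum_{i=1}^nb_i\,(-\Delta)^\eta u_t\,\dd\mathbf B^{H,i}_t .
\]
Here the $b_i$ are smooth functions, $F$ is as in Assumption \ref{ass:det}, and $\mathbf B^H$ is the lift of a fractional Brownian motion with Hurst parameter $H\in(\frac13,\frac12]$. Given $0\le\eta<H$, choose $\eta<\eta_1<\gamma<H$ with $\gamma>\frac13$, and put $\gamma'=\gamma+\frac12$.

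We check Assumption \ref{ass:gauss} as in \cite[Proposition 2.9]{GVR23}. For $f\in\cH$, consider the control
\[
c_f(u,v)=\iint_{[u,v]^2}\frac{|f_x-f_y|^2}{|x-y|^{1+2\gamma'}}\,\dd x\,\dd y .
\]
Up to constants, $c_f(0,T)\le|f|_\cH^2$ by \cite[Theorem 3]{FV06}, and $|\delta f_{u,v}|^2\le(v-u)^{2\gamma'-1}c_f(u,v)$ by \cite[Corollary A.2]{FV10}. So $V_f(u,v)$ is dominated by a multiple of the control $(v-u)^{1-q/2}c_f(u,v)^{q/2}$, as required. Theorem \ref{thm:main} thus gives moments of all orders for every $\eta<H$. The condition in \cite{GVR23} allows $\eta<H-\frac14$. For linear coefficients, this restriction was first removed in \cite{BGV25}.
\end{example}

\end{document}
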